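\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1).}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Branching populations with unknown flow and fragmentation]{Identification and minimax estimation in a branching population with unknown flow and fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

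\begin{abstract}
We study a binary branching process in which a trait in $\R^d$ follows a diffusion, sets the rate of division, and is shared at random between two daughters. Only traits at birth are observed. The drift, the diffusion matrix, the division rate and the fragmentation law are all unknown. We prove that a single line of descent identifies the model up to a change of time, and that the whole tree identifies nothing more. We then find the minimax rates for the diffusion matrix and the drift, both divided by the division rate, on every deterministic genealogy and in every dimension. On a lineage of length $N$, the rate for $s$-smooth coefficients is $N^{-s/(2s+d+4)}$, although the fragmentation law is unknown and may be arbitrarily smooth. Observing sisters improves the rate polynomially for the diffusion matrix and at most logarithmically for the drift. All logarithmic factors are sharp.
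\end{abstract}
\maketitle

{\small \noindent \textbf{Mathematics Subject Classification (2020)}: 62G05, 62M05, 60J80, 35R30, 92D25.\\
\textbf{Keywords}: Branching diffusions, bifurcating Markov chains, identifiability, minimax rates, unique continuation.}

\section{Introduction}

\subsection{Motivation}

A central aim of the statistics of structured populations is to recover the laws of growth and division from measurements on individual cells; see the survey \cite{DH}. For deterministic growth, the division rate can be estimated nonparametrically from a genealogical tree \cite{DHKR}. Hoffmann and Marguet \cite{HM} initiated the study of random growth. We consider their model, with a trait in $\R^d$ instead of $\R$.

During the life of an individual born with trait $x$, the trait solves
\begin{equation}\label{eq:flow}
d\phi_x(t)=r(\phi_x(t))dt+\sigma(\phi_x(t))dW_t,\qquad \phi_x(0)=x,
\end{equation}
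where $W$ is a $d$-dimensional Brownian motion. Division occurs at rate $B(\phi_x(t))$. A mother that divides with trait $y$ leaves two daughters with traits $\theta y$ and $(\one-\theta)y$. Here products are taken coordinate by coordinate, $\one=(1,\ldots,1)$, and $\theta$ is an independent draw from a law $\kappa$.

From the traits at birth, \cite{HM} estimates the transition density and the invariant density of the resulting bifurcating Markov chain. Adaptive estimation and limit theorems for such densities are studied in \cite{BHO,BD}. For the mechanism itself, \cite{HM} treats a parametric and totally ordered family of division rates. It assumes that the chain mixes fast enough and that $r$, $\sigma$ and $\kappa$ are known, and it regards this knowledge as unavoidable for such data. We ask which part of $(r,\sigma,B,\kappa)$ the data determine when nothing is known, and how accurately.

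\subsection{Statistical setting by reduction to a resolvent}

Let $\mathbb T=\bigcup_{m\ge0}\{0,1\}^m$, with root $\emptyset$. For $u\in\mathbb T$, write $X_u$ for the trait at birth and $Y_u$ for the trait at division, so that $X_{u0}=\theta_uY_u$ and $X_{u1}=(\one-\theta_u)Y_u$. We observe
$$(X_u)_{u\in\mathbb U},$$
where $\mathbb U\subset\mathbb T$ is any finite deterministic set that contains the ancestors of its elements. Let $\mathbb U^1$ be the set of individuals with at least one daughter in $\mathbb U$, and $\mathbb U^2$ the set of those with two. Put
$$N=|\mathbb U^1|,\qquad M=|\mathbb U^2|.$$
A single lineage has $M=0$ and a complete tree has $M=N$. The value $Y_u=X_{u0}+X_{u1}$ is available for $u\in\mathbb U^2$, and is hidden otherwise.

Define
\begin{equation}\label{eq:A}
A=\frac{\sigma\sigma^T}{B},\qquad b=\frac rB,\qquad \cA=\tfrac12A:\nabla^2+b\cdot\nabla .
\end{equation}
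The conditional law of $Y_u$ given $X_u$ is the resolvent $\cG=(I-\cA)^{-1}$. The law of the data therefore depends only on $(A,b,\kappa)$. It is unchanged by the change of time $(r,\sigma,B)\mapsto(cr,\sqrt c\,\sigma,cB)$, where $c$ is a positive function of the trait.

\subsection{Main results}

We first prove that this is the only ambiguity: a single lineage determines $(A,b,\kappa)$ (Theorem \ref{thm:ident}). Prior knowledge is thus needed for one scalar function only. Knowing $\tr\sigma\sigma^T$, or recording the lifetimes, determines $r$, $\sigma\sigma^T$ and $B$.

We then find the minimax rates for $A(x_0)$ and $b(x_0)$ over H\"older classes of smoothness $s$, as functions of $(N,M)$ (Theorem \ref{thm:minimax}). We assume nothing about the mixing rate or the shape of the tree. The two extreme genealogies give the following rates.

\begin{center}\small
\renewcommand{\arraystretch}{1.5}
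\begin{tabular}{|c|c|c|c|}
\hline
& Lineage, $A$ and $b$ & Complete tree, $A$ & Complete tree, $b$\\
\hline
$d=1$ & $N^{-s/(2s+5)}$ & $N^{-(s+1)/(2s+5)}$ & $N^{-s/(2s+5)}$\\
$d=2$ & $N^{-s/(2s+6)}$ & $(N/\log N)^{-s/(2s+4)}$ & $(N\log\log N)^{-s/(2s+6)}$\\
$d\ge3$ & $N^{-s/(2s+d+4)}$ & $N^{-s/(2s+d+2)}$ & $(N\log N)^{-s/(2s+d+4)}$\\
\hline
\end{tabular}
\end{center}

On a lineage, $Y_u$ is seen only through multiplicative noise of unknown law. This suggests a blind deconvolution problem, with logarithmic rates when $\kappa$ is very smooth. We avoid deconvolution as follows. Division cannot increase the size of a trait. So if $f$ is supported on traits larger than $x_0$, the regression function $m(x)=\E[f(X_{u0})\,|\,X_u=x]$ solves $\cA m=m$ near $x_0$, whatever $\kappa$ is. We show that these solutions are numerous enough to determine $\cA$.

The closest statistical results concern a single diffusion. Gobet, Hoffmann and Rei\ss\ \cite{GHR} obtained minimax rates for a scalar reflected diffusion at low frequency. Chorowski and Trabs \cite{CT} extended them to observed random sampling times, including Poisson times. Nickl and Seizilles \cite{NS} recover a scalar diffusivity in $\R^d$ from killing positions, at some algebraic rate, when the killing rate is known and small. None of these models involves fragmentation.

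Several ideas are borrowed. Duffie and Glynn \cite{DG} used moment conditions based on the generator, with state-dependent sampling intensity, in parametric models. Bal and Uhlmann \cite{BU} recover the coefficients of an elliptic equation from the derivatives of several solutions. The duality between unique continuation and abundance of solutions goes back to Lax \cite{Lax}. Martingale methods on trees are used in \cite{BSG}, and alternatives in divergence form appear in the lower bounds of \cite{GHR,CT}.

\subsection{Organisation of the paper}

Section \ref{sec:model} contains the assumptions, the identifiability theorem, and a bound for local empirical means on arbitrary trees. Section \ref{sec:stat} states the minimax theorem and describes the two basic estimators. Proofs are in Section \ref{sec:proofs}. The Green function estimates are derived in the Appendix, Section \ref{sec:app}.

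\section{A cell division model structured by a multidimensional flow}\label{sec:model}

\subsection{Assumptions and representation of the transitions}

For non-integer $t>0$, let $[f]_{t,E}$ be the largest $(t-\lfloor t\rfloor)$-H\"older constant on $E$ of the derivatives of $f$ of order $\lfloor t\rfloor$. Let $\|f\|_{C^t}$ be the maximum of $[f]_{t,\R^d}$ and of the sup-norms of the derivatives of order at most $\lfloor t\rfloor$.

Fix a non-integer $s>2$, together with $\Lambda\ge2$ and $0<\varepsilon<1/2$. Let $\mathbb A$ be the set of pairs $(A,b)$ whose entries have $C^s$-norm at most $\Lambda$, with $A$ symmetric and $A\succeq\Lambda^{-1}I$. Let $\mathbb K$ be the set of probability measures on $[\varepsilon,1-\varepsilon]^d$ that are invariant under $\theta\mapsto\one-\theta$.

\begin{assumption}\label{as:flow}
The functions $r,\sigma,B$ are bounded and Lipschitz, $\inf B>0$, and $(A,b)\in\mathbb A$.
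\end{assumption}

\begin{assumption}\label{as:frag}
We have $\kappa\in\mathbb K$. The law of $X_\emptyset$ is fixed and has a bounded, compactly supported density.
\end{assumption}

Both assumptions hold throughout. The symmetry of $\kappa$ is automatic if sisters are labelled at random. No density is required, so equal mitosis and a common fraction for all coordinates are allowed.

We fix $x_0\in\R^d$ and write $\cV_\rho=\{x:|x-x_0|\le\rho\}$. The constants $c,C$ and those in $\lesssim$ and $\asymp$ are uniform in $(A,b,\kappa)\in\mathbb A\times\mathbb K$, in the tree and in the bandwidths. Set
$$\cK f(y)=\int f(\theta y)\kappa(d\theta),\qquad
\gamma(t)=\begin{cases}1&d=1,\\ \log(2+1/t)&d=2,\\ t^{2-d}&d\ge3.\end{cases}$$

\begin{prop}\label{prop:green}
Given $X_u=x$, the variable $Y_u$ has density $g(x,\cdot)$, where $g$ is the kernel of $\cG=(I-\cA)^{-1}$. The transition from a mother to either daughter is $\cQ=\cG\cK$. For $x\ne y$ and $k=1,2$,
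\begin{equation}\label{eq:green}
g(x,y)\lesssim\gamma(|x-y|)e^{-c|x-y|},\qquad |\nabla_x^kg(x,y)|\lesssim|x-y|^{2-d-k}e^{-c|x-y|}.
\end{equation}
For every $R>0$, we have $g(x,y)\ge c_R>0$ when $|x-y|\le R$.
\end{prop}

We use two forms of Schauder's estimates \cite[Chapter 4]{Krylov}, \cite[Chapter 6]{GT}. First, for $w\in C^{1/2}$, the function $\cG w$ is the unique bounded $C^2$ solution of $(I-\cA)m=w$, and
\begin{equation}\label{eq:S1}
\|\cG w\|_{C^{5/2}}\lesssim\|w\|_{C^{1/2}}.
\end{equation}
Second, if $(I-\cA)m=w$ on $\cV_{2\rho}$ with $\rho\le1$, then
\begin{equation}\label{eq:S2}
\max_{|\alpha|\le2}\rho^{|\alpha|}\sup_{\cV_\rho}|\partial^\alpha m|+\rho^{s+2}[m]_{s+2,\cV_\rho}
\lesssim\sup_{\cV_{2\rho}}\big(|m|+\rho^2|w|\big)+\rho^{s+2}[w]_{s,\cV_{2\rho}}.
\end{equation}

\subsection{Identifiability}

Let $T=|x_0|+2$ and $\cO=\{y\in\R^d:|y_1|>T\}$. If $f\in C_c^\infty(\cO)$, then $\cK f$ vanishes outside $\cO$. Hence
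\begin{equation}\label{eq:harm}
(I-\cA)\cQ f=0\quad\text{on }\cV_2.
\end{equation}
This is the only linear relation between the derivatives of order at most two of these functions at $x_0$.

\begin{prop}\label{prop:rank}
Let $\ell(\varphi)=\sum_{|\alpha|\le2}c_\alpha\partial^\alpha\varphi(x_0)$. If $\ell(\cQ f)=0$ for every $f\in C_c^\infty(\cO)$, then $\ell(\varphi)=c_0\,(I-\cA)\varphi(x_0)$ for every $\varphi$.
\end{prop}

\begin{thm}\label{thm:ident}
For two models that satisfy Assumptions \ref{as:flow} and \ref{as:frag}, the following are equivalent:
\begin{itemize}
\item[(i)] the mother--daughter pair $(X_0,X_{00})$ has the same law in both;
\item[(ii)] the whole family $(X_u)_{u\in\mathbb T}$ has the same law in both;
\item[(iii)] they have the same $(A,b,\kappa)$.
\end{itemize}
If they also have the same mean lifetime given the trait at birth, or the same function $\tr\sigma\sigma^T$, then they have the same $(r,\sigma\sigma^T,B,\kappa)$.
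\end{thm}

\subsection{Control of empirical means}

Order $\mathbb T$ by generation, and lexicographically within each generation. Let $\cF_u$ be generated by $X_\emptyset$ and by the $(Y_v,\theta_v)$ with $v$ before $u$. Then $X_u$ is $\cF_u$-measurable, and given $\cF_u$ the pair $(Y_u,\theta_u)$ has law $\cG(X_u,\cdot)\otimes\kappa$.

A \emph{response} is a family $(Z_u)$ with values in a separable Hilbert space, such that $Z_u$ is measurable with respect to $\cF_u$ and $(Y_u,\theta_u)$. For a deterministic set $\mathbb V\subset\mathbb T$ and a cube $S$, we denote by $\langle Z\rangle_S$ the average of $Z_u$ over $\{u\in\mathbb V:X_u\in S\}$. It is $0$ if this set is empty.

\begin{prop}\label{prop:means}
Let $|\mathbb V|=n\ge1$ and let $S\subset\{|x|\le R\}$ be a cube. There is an event $\Omega_S$, on which some $X_u$ with $u\in\mathbb V$ lies in $S$, such that
$$\PP(\Omega_S^c)\lesssim\frac1{n|S|},\qquad \E\big[\|\langle Z\rangle_S\|^2\one_{\Omega_S}\big]\lesssim\frac V{n|S|}.$$
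The second bound holds for every response with $\E[Z_u|\cF_u]=0$ and $\E[\|Z_u\|^2|\cF_u]\le V$ on $\{X_u\in S\}$. The constants may depend on $R$.
\end{prop}

\section{Statistical estimation}\label{sec:stat}

\subsection{Minimax rates}

Define
$$\mathfrak R_A(\mathbb U)=\inf_{\widehat A}\sup_{\mathbb A\times\mathbb K}\big(\E|\widehat A-A(x_0)|^2\big)^{1/2},$$
where the infimum is over all measurable functions of $(X_u)_{u\in\mathbb U}$. Define $\mathfrak R_b(\mathbb U)$ in the same way. Put $\mathsf v_N=N^{-s/(2s+d+4)}$ and
$$\mathsf w_M=\begin{cases}M^{-s/(2s+1)}&d=1,\\ (M/\log M)^{-s/(2s+4)}&d=2,\\ M^{-s/(2s+d+2)}&d\ge3,\end{cases}
\qquad
\lambda(t)=\begin{cases}1&d=1,\\ \log\log t&d=2,\\ \log t&d\ge3,\end{cases}$$
with $\mathsf w_M=1$ for $M\le2$.

\begin{thm}\label{thm:minimax}
Suppose that no coordinate of $x_0$ is zero. Uniformly over all trees $\mathbb U$ with $N\ge3$,
\begin{align*}
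\mathfrak R_A(\mathbb U)&\asymp\min(\mathsf v_N,\mathsf w_M)+\one_{\{d=1\}}N^{-(s+1)/(2s+5)},\\
\mathfrak R_b(\mathbb U)&\asymp\big(N+M\lambda(N)\big)^{-s/(2s+d+4)}.
\end{align*}
The upper bounds hold at every $x_0\in\R^d$. The lower bounds remain true if $\kappa$ is known and has a $C^\infty$ density.
\end{thm}

\begin{cor}\label{cor:B}
Suppose that no coordinate of $x_0$ is zero and that $\tr\sigma\sigma^T(x_0)$ is known, the rest of the model being unknown. Then the minimax risk for the division rate $B(x_0)$ has the same order as $\mathfrak R_A(\mathbb U)$.
\end{cor}

We add four comments.
{\bf 1)} For $M=0$, the proof gives the lower bound $\mathsf v_N$ for $B(x_0)$ even when $r=0$, $\sigma=I$ and a smooth $\kappa$ are known. In this sense, ignorance of the flow and of the fragmentation does not worsen the rate on a lineage.
{\bf 2)} For $d=1$ and a complete tree, the two exponents are those of \cite{GHR,CT} for a drift of smoothness $s$.
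{\bf 3)} The logarithms have different origins. For $d\ge2$, each dyadic distance between the bandwidth and $1$ carries information on the drift, and these contributions add up to $\lambda$. In the plane, the logarithmic singularity of $g$ inflates the variance of the estimator of $A$ without adding signal.
{\bf 4)} The results have some limits. The coefficients are bounded, whereas the density estimators of \cite{HM} allow unbounded $r$ and $B$. Our estimators use $s$ and $\Lambda$. On a lineage we identify $\kappa$ but give no rate for it.

\subsection{Estimation from mothers and daughters}\label{sec:lineage}

Split $x_0+h[-1,1]^d$ into a family $\mathcal S_h$ of $q^d$ equal cubes, where $q$ is a large integer depending only on $(d,s,\Lambda)$. Write $\xi_u=(X_u-x_0)/h$. All minimisers below are chosen measurably.

Given a response $Z$ on a set $\mathbb V$, let $\widehat\pi$ minimise
$$\sum_{S\in\mathcal S_h}\big\langle\|Z-\pi(\xi)\|^2\big\rangle_S$$
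over polynomials $\pi$ of degree at most $\lfloor s\rfloor+2$ with coefficients in the Hilbert space. Set
\begin{equation}\label{eq:lp}
\widehat{\partial^\alpha m}=h^{-|\alpha|}\partial^\alpha\widehat\pi(0),\qquad|\alpha|\le2.
\end{equation}
We write $\widehat m$, $\widehat{\nabla m}$ and $\widehat{\nabla^2m}$ for the terms of order $0$, $1$ and $2$.

Choose $f_k\in C_c^\infty(\cO)$, $k\ge1$, with $\sum_k\|f_k\|_\infty^2\le1$ and with linear span dense in $C_0(\cO)$. Let $F=(f_k)_{k\ge1}:\R^d\to\ell^2$. Apply \eqref{eq:lp} with
$$\mathbb V=\mathbb U^1,\qquad Z_u=F(X_{u'}),\qquad h=N^{-1/(2s+d+4)},$$
where $u'$ is the first observed daughter of $u$. Let $(\widehat A^{\circ},\widehat b^{\circ})$ minimise
\begin{equation}\label{eq:crit1}
\big\|\widehat m-\tfrac12\mathsf A:\widehat{\nabla^2m}-\mathsf b\cdot\widehat{\nabla m}\big\|_{\ell^2}
\end{equation}
over symmetric matrices $\mathsf A$ and vectors $\mathsf b$ with entries in $[-\Lambda,\Lambda]$.

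\begin{prop}\label{prop:lineage}
We have $\E\big[|\widehat A^\circ-A(x_0)|^2+|\widehat b^\circ-b(x_0)|^2\big]\lesssim\mathsf v_N^2$.
\end{prop}

\subsection{Estimation from sisters}

Let $d\ge2$, let $\mathbb V\subset\mathbb U^2$ have $n$ elements, and put $\eta_u=(Y_u-x_0)/h$. Consider operators
$$D=\tfrac12P(\eta):\nabla^2+p(\eta)\cdot\nabla,$$
where $P$ is symmetric and the entries of $P$ and $p$ are polynomials of degree at most $\lfloor s\rfloor$. Let $\|D\|$ be the largest absolute value of their coefficients.

Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ on $[-1,1]^d$, and let $\Phi=\{\chi(\eta)\eta^\alpha:1\le|\alpha|\le2\}$. For $\varphi\in\Phi$, set
$$Z_u(D,\varphi)=h^{-2}D\varphi(\eta_u)-\varphi(\eta_u)+\varphi(\xi_u).$$
Let $\widehat D$, with coefficients $(\widehat P,\widehat p)$, minimise
$$\widehat{\mathcal C}(D)=\max_{\varphi\in\Phi}\ \max_{S,S'\in\mathcal S_h}\big|\langle Z(D,\varphi)\rangle_S-\langle Z(D,\varphi)\rangle_{S'}\big|$$
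over $\|D\|\le\Lambda$.

\begin{prop}\label{prop:sisters}
For $h$ small enough, there are an event $\Omega$ and a random variable $\mathcal E$ such that, on $\Omega$,
$$|\widehat P(0)-A(x_0)|+|\widehat p(0)-hb(x_0)|\lesssim h^s+\mathcal E.$$
They satisfy $\PP(\Omega^c)\lesssim(nh^d)^{-1}$ and $\E[\mathcal E^2\one_\Omega]\lesssim\gamma(h)/(nh^4)$. These bounds are uniform for $x_0$ in a bounded set.
\end{prop}

Two further constructions are given in Section \ref{sec:upper}. One treats $d=1$, and the other obtains the logarithmic gain for the drift.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:rank}}

For $y\ne x_0$, let $v(y)=\ell(g(\cdot,y))$. By \eqref{eq:green}, $v$ is locally bounded on $\R^d\setminus\{x_0\}$ and decays exponentially. Moreover $\ell(\cG w)=\int vw$ for every bounded $w$ that vanishes near $x_0$.

\step1 We show that $v=0$ a.e.\ on $\{|y_1|>R\}$, where $R=T/\varepsilon$.

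By hypothesis, $\int v\,\cK f=0$ for $f\in C_c^\infty(\cO)$. So the finite signed measure $(v\one_{\cO}\,dy)\cK$ vanishes on $\cO$. It has exponential tails, so the identity extends to $f(y)=y^\alpha\one_{\{y_1>T\}}$ for every multi-index $\alpha$. For this $f$,
$$\cK f(y)=y^\alpha\int\theta^\alpha\one_{\{\theta_1y_1>T\}}\kappa(d\theta).$$
The integral is zero for $y_1\le T$. It equals $\int\theta^\alpha\kappa(d\theta)>0$ for $y_1>R$, and lies between these two values otherwise. Write $y=(t,y')$ and $\alpha=(n,\alpha')$. We obtain
$$\Big|\int_{t>R}t^n\,y'^{\alpha'}v(y)\,dy\Big|\le\int_{T<t\le R}t^n|y'^{\alpha'}v(y)|\,dy\le C_{\alpha'}R^n\qquad\text{for all }n\ge0.$$

Let $v_{\alpha'}(t)=\one_{\{t>R\}}\int y'^{\alpha'}v(t,y')dy'$. This function is bounded and decays exponentially, so its Fourier transform is square integrable and analytic in a strip. By the moment bound, the transform extends to an entire function bounded by $C_{\alpha'}e^{R|z|}$. The Paley--Wiener theorem shows that $v_{\alpha'}$ is supported in $[-R,R]$. Hence $v_{\alpha'}=0$ a.e.

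Thus, for a.e.\ $t>R$, all moments of $v(t,\cdot)$ vanish. Since $v(t,\cdot)$ decays exponentially, it is zero. The half-space $\{y_1<-R\}$ is treated in the same way.

\step2 We show that $v=0$ a.e.

For $\varphi\in C_c^\infty(\R^d\setminus\{x_0\})$, we have $\int v\,(I-\cA)\varphi=\ell(\varphi)=0$. So $v$ is a locally bounded distributional solution of $\cA^*v=v$ away from $x_0$. As $A$ and $b$ are $C^2$, such a solution belongs to $W^{1,2}_{\rm loc}$ \cite[Chapter 1]{BKRS}, and then to $W^{2,2}_{\rm loc}$ \cite[Theorem 8.8]{GT}. It solves a uniformly elliptic equation with Lipschitz leading coefficients and bounded lower order coefficients.

A solution of such an equation on a connected open set is zero as soon as it vanishes on a non-empty open subset \cite[Theorem 17.2.6]{Hormander}. For $d=1$ this is uniqueness for linear differential equations. Every component of $\R^d\setminus\{x_0\}$ meets $\{|y_1|>R\}$, so the claim follows from Step 1.

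\step3 By Step 2, the distribution $w\mapsto\ell(\cG w)$ is supported at $x_0$. It is therefore a finite combination of derivatives at $x_0$. By \eqref{eq:S1} it is continuous for the $C^{1/2}$-norm, which excludes all derivatives of positive order. Thus $\ell(\cG w)=c\,w(x_0)$ for some constant $c$, first for $w\in C_c^\infty$ and then, by approximation, for $w\in C_c^1$.

Take $w=(I-\cA)\varphi$ with $\varphi\in C_c^\infty$. We get $\ell(\varphi)=c\,(I-\cA)\varphi(x_0)$, and necessarily $c=c_0$. \qed

\subsection{Proof of Theorem \ref{thm:ident}}

Proposition \ref{prop:green} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. Assume (i), and mark the second model with primes. The variable $X_0$ has a positive density, and $\cQ f$ and $\cQ'f$ are continuous for $f\in C_c^\infty$. Hence $\cQ=\cQ'$.

Fix $x_0$. By \eqref{eq:harm} for the second model, the functional $\ell(\varphi)=(I-\cA')\varphi(x_0)$ satisfies the hypothesis of Proposition \ref{prop:rank}, with $c_0=1$. So $A$ and $b$ coincide with $A'$ and $b'$ at $x_0$, which is arbitrary. Then $\cK f=(I-\cA)\cQ f=\cK'f$, and evaluation at $y=\one$ gives $\kappa=\kappa'$.

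Finally, the mean lifetime is
$$t(x)=\E\int_0^\infty e^{-\int_0^\tau B(\phi_x(\tau'))d\tau'}d\tau=\cG(1/B)(x),$$
so $1/B=(I-\cA)t$. We also have $B=\tr\sigma\sigma^T/\tr A$. In either case $B$ is determined, and so are $r=Bb$ and $\sigma\sigma^T=BA$. \qed

\subsection{Proof of Proposition \ref{prop:means}}

Let $n_S$ be the number of $u\in\mathbb V$ with $X_u\in S$. We take $\Omega_S=\{n_S\ge n_0\}$, where $n_0=\lceil c_1n|S|\rceil$ and $c_1>0$ is small. For the bound on $\PP(\Omega_S^c)$ we may assume $n\ge2$.

\step1 Let $\mathbb W$ be the set of parents of elements of $\mathbb V$. It has $n'\ge(n-1)/2$ elements. Put $\Delta_v=|Y_v-X_v|$. Since $|X_{vi}|\le(1-\varepsilon)(|X_v|+\Delta_v)$ for $i=0,1$, we have
$$\frac1{n'}\sum_{u\in\mathbb W}|X_u|\le|X_\emptyset|+\sum_va_v\Delta_v,\qquad a_v=\frac1{n'}\sum_{u\in\mathbb W,\ u\succ v}(1-\varepsilon)^{|u|-|v|}.$$
Here $|u|$ is the generation of $u$, and $u\succ v$ means that $u$ is a strict descendant of $v$.

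The weights satisfy $\sum_va_v\le1/\varepsilon$. They also satisfy $a_v\le2^{k+1}/n'+(1-\varepsilon)^k$ for every $k$. Choosing $2^k\asymp\sqrt n$ gives $\max_va_v\lesssim n^{-\beta}$ for some $\beta=\beta(\varepsilon)>0$.

By \eqref{eq:green} and Jensen's inequality, $\E[e^{t\Delta_v}|\cF_v]\le e^{Ct}$ for $0\le t\le c$. Successive conditioning, with $t\asymp n^\beta$, yields
$$\PP\Big(\sum_va_v\Delta_v>C/\varepsilon+1\Big)\le e^{-t}\lesssim n^{-1}.$$
So there is a constant $R_0$ such that, with probability $1-O(n^{-1})$, at least half of the $u\in\mathbb W$ satisfy $|X_u|\le R_0$.

\step2 For $u\in\mathbb W$, choose one daughter $u'\in\mathbb V$. Let $I_u=\one_{\{X_{u'}\in S\}}$ and $p_u=\E[I_u|\cF_u]$. The set $\{y:\theta y\in S\}$ has volume at least $|S|$ and lies in $\{|y|\le R/\varepsilon\}$. The lower bound on $g$ therefore gives $p_u\ge c|S|$ when $|X_u|\le R_0$.

Successive conditioning also gives
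$$\E\exp\Big(-\sum_{u\in\mathbb W}I_u+(1-e^{-1})\sum_{u\in\mathbb W}p_u\Big)\le1.$$
Combining this with Step 1, for $c_1$ small, we get
$$\PP(\Omega_S^c)\lesssim n^{-1}+e^{-cn|S|}\lesssim(n|S|)^{-1}.$$

\step3 For $u\in\mathbb V$, let $k_u$ be the number of $v\in\mathbb V$, up to and including $u$, with $X_v\in S$. It is $\cF_u$-measurable. The partial sums $L_u$ of $\one_{\{X_u\in S\}}Z_u/\max(k_u,n_0)$ form a martingale. Its second moment is at most
$$V\sum_{k\ge1}\max(k,n_0)^{-2}\le2V/n_0.$$
On $\Omega_S$, summation by parts gives $\|\langle Z\rangle_S\|\le2\max_u\|L_u\|$. Doob's inequality completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:lineage}}

\subsubsection*{Preparations}
We first bound the error of the local polynomial \eqref{eq:lp}.

\begin{lem}\label{lem:lp}
Let $|\mathbb V|=n$, $h\le1$ and $\Omega=\bigcap_{S\in\mathcal S_h}\Omega_S$, so that $\PP(\Omega^c)\lesssim(nh^d)^{-1}$. Let $m$ be a $C^{s+2}$ function near $x_0$, possibly random but $\cF_u$-measurable for every $u\in\mathbb V$. Suppose that, when $\xi_u\in[-1,1]^d$, the response $Z_u$ has conditional mean $m(X_u)$ and conditional variance at most $V$ given $\cF_u$. Then, on $\Omega$ and for $|\alpha|\le2$,
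$$h^{|\alpha|}\big\|\widehat{\partial^\alpha m}-\partial^\alpha m(x_0)\big\|\lesssim h^{s+2}[m]_{s+2,\cV_{\sqrt dh}}+\mathcal E,$$
where $\E[\mathcal E^2\one_\Omega]\lesssim V/(nh^d)$.
\end{lem}

\begin{proof}
Let $\mathbf e(\xi)$ be the vector of monomials of degree at most $\lfloor s\rfloor+2$. On $\Omega$, the matrix $\Sigma=q^{-d}\sum_S\langle\mathbf e(\xi)\mathbf e(\xi)^T\rangle_S$ is within $O(1/q)$ of $2^{-d}\int_{[-1,1]^d}\mathbf e\mathbf e^T$. Its inverse is thus bounded when $q$ is large.

Let $\pi^*$ be the Taylor polynomial of $m(x_0+h\,\cdot)$ at $0$. The vector of coefficients of $\widehat\pi-\pi^*$ is
$$\Sigma^{-1}q^{-d}\sum_S\Big(\big\langle\mathbf e(\xi)(m(X)-\pi^*(\xi))\big\rangle_S+\big\langle\mathbf e(\xi)(Z-m(X))\big\rangle_S\Big).$$
Bound the first average by Taylor's formula and the second by Proposition \ref{prop:means}.
\end{proof}

\subsubsection*{Completion of the proof}
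The regression function is $m=\cQ F$, and $V\le1$. By \eqref{eq:harm} and \eqref{eq:S2}, applied to each coordinate, $[m]_{s+2,\cV_1}\lesssim1$.

The vectors $\partial^\alpha m(x_0)\in\ell^2$, $1\le|\alpha|\le2$, are linearly independent. Indeed, a linear relation between them is a functional $\ell$ with $c_0=0$ that annihilates every $\cQ f_k$. By density it annihilates $\cQ f$ for all $f\in C_c^\infty(\cO)$, so $\ell=0$ by Proposition \ref{prop:rank}.

This independence is uniform. The set $\mathbb A\times\mathbb K$ is sequentially compact for locally uniform convergence of $(A,b)$ and weak convergence of $\kappa$. Along a convergent sequence, the functions $\cQ f_k$ are bounded in $C^{5/2}$ by \eqref{eq:S1}. Each of their limit points in $C^2_{\rm loc}$ is the unique bounded solution of the limiting equation. Since $|\partial^\alpha\cQ f_k(x_0)|\lesssim\|f_k\|_\infty$, the vectors $\partial^\alpha m(x_0)$ converge in $\ell^2$. The smallest eigenvalue of their Gram matrix is therefore continuous and positive on a compact set, hence bounded below.

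Together with \eqref{eq:harm}, this gives
$$\big\|m(x_0)-\tfrac12\mathsf A:\nabla^2m(x_0)-\mathsf b\cdot\nabla m(x_0)\big\|\gtrsim|\mathsf A-A(x_0)|+|\mathsf b-b(x_0)|,$$
and the left side vanishes at the true values. It differs from \eqref{eq:crit1} by at most a constant times
$$e=\max_{|\alpha|\le2}\big\|\widehat{\partial^\alpha m}-\partial^\alpha m(x_0)\big\|,$$
uniformly over the admissible $(\mathsf A,\mathsf b)$. The error of the minimiser is thus $O(e)$.

For small $h$, Lemma \ref{lem:lp} gives $\E[e^2\one_\Omega]\lesssim h^{2s}+(Nh^{d+4})^{-1}\lesssim\mathsf v_N^2$, and also $\PP(\Omega^c)\lesssim\mathsf v_N^2$. The estimators are bounded, which takes care of $\Omega^c$ and of bounded values of $N$. \qed

\subsection{Proof of Proposition \ref{prop:sisters}}

\step1 Let $\cA^h=\frac12A(x_0+h\eta):\nabla^2+h\,b(x_0+h\eta)\cdot\nabla$. For a H\"older function $w$ supported in the support of $\chi$, put
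$$\mathcal Rw(\xi)=h^{-2}\int g(x_0+h\xi,y)\,w\big((y-x_0)/h\big)dy.$$
Then $(h^2-\cA^h)\mathcal Rw=w$. By \eqref{eq:green}, on $[-1,1]^d$,
\begin{equation}\label{eq:R}
|\nabla\mathcal Rw|\lesssim\|w\|_\infty,\qquad h^2|\mathcal Rw|\lesssim h^d\gamma(h)\|w\|_\infty.
\end{equation}
The identity $\cG(I-\cA)=I$ gives
$$\E[Z_u(D,\varphi)|\cF_u]=\mathcal R\big[(D-\cA^h)\varphi\big](\xi_u).$$
When $\xi_u\in[-1,1]^d$ and $\|D\|\le\Lambda$, the conditional variance is $O(h^{d-4}\gamma(h))$. This is because $\eta_u$ lies in the support of $\chi$ with conditional probability $O(h^d\gamma(h))$.

Let $\mathcal C(D)$ be the criterion in which each $Z_u$ is replaced by its conditional mean. Put $\Omega=\bigcap_S\Omega_S$ and $\mathcal E=\sup_{\|D\|\le\Lambda}|\widehat{\mathcal C}(D)-\mathcal C(D)|$. The response is affine in $D$, which ranges over a space of fixed dimension. Proposition \ref{prop:means} therefore gives the stated bounds on $\PP(\Omega^c)$ and $\E[\mathcal E^2\one_\Omega]$.

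\step2 We claim that for small $h$ and every $D$,
\begin{equation}\label{eq:osc}
\|D\|\lesssim\max_{\varphi\in\Phi}\ \osc_{[-1,1]^d}\mathcal R[D\varphi].
\end{equation}
Fix a nonzero, nonnegative $\vartheta\in C_c^\infty((-1,1)^d)$ and let $w=D\varphi$. Since $\cA^h$ annihilates constants,
$$\int\vartheta w^2=\int\vartheta w\,h^2\mathcal Rw-\int\big(\mathcal Rw-\mathcal Rw(0)\big)\,(\cA^h)^*(\vartheta w).$$
We have $|(\cA^h)^*(\vartheta w)|\lesssim\|D\|$. By \eqref{eq:R}, the right side is at most a constant times $h^d\gamma(h)\|D\|^2+\|D\|\osc\mathcal Rw$.

On the other hand, $\sum_{\varphi\in\Phi}\int\vartheta(D\varphi)^2\gtrsim\|D\|^2$. Indeed, if this quadratic form vanishes, the monomials of degree one give $p=0$, and those of degree two then give $P=0$. As $h^d\gamma(h)\to0$, the claim follows.

\step3 Let $D^*$ be obtained by replacing the coefficients of $\cA^h$ by their Taylor polynomials of degree $\lfloor s\rfloor$ at $0$. Then $\|D^*\|\le\Lambda$ and $\|(D^*-\cA^h)\varphi\|_\infty\lesssim h^s$. By the gradient bound in \eqref{eq:R}, on $\Omega$ we have $\mathcal C(D^*)\lesssim h^s$ and
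$$\mathcal C(D)\ge\max_{\varphi\in\Phi}\osc\mathcal R[(D-D^*)\varphi]-Cq^{-1}\|D-D^*\|-Ch^s.$$
For large $q$, \eqref{eq:osc} gives $\|D-D^*\|\lesssim\mathcal C(D)+h^s$. Since $\mathcal C(\widehat D)\le\mathcal C(D^*)+2\mathcal E$, we conclude that $\|\widehat D-D^*\|\lesssim h^s+\mathcal E$ on $\Omega$. \qed

\subsection{Proof of Theorem \ref{thm:minimax}: upper bounds}\label{sec:upper}

All estimators are truncated so that their entries lie in $[-\Lambda,\Lambda]$. An exceptional event then contributes at most a constant times its probability to the squared risk. Proposition \ref{prop:lineage} gives the rate $\mathsf v_N$ for both coefficients. It remains to use the sisters, and we may assume that $M$ is large.

\subsubsection*{The diffusion matrix for $d\ge2$}
Apply Proposition \ref{prop:sisters} with $\mathbb V=\mathbb U^2$ and $h=\mathsf w_M^{1/s}$. Both $\gamma(h)/(Mh^4)$ and $(Mh^d)^{-1}$ are $O(h^{2s})$. So $\widehat P(0)$ attains the rate $\mathsf w_M$.

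\subsubsection*{The diffusion coefficient for $d=1$}
Take nonzero, nonnegative $f_+\in C_c^\infty((T,\infty))$ and $f_-\in C_c^\infty((-\infty,-T))$, and let $m_\pm=\cQ f_\pm$. These functions are bounded, and they are bounded below on $[-T,T]$ by Proposition \ref{prop:green}. They solve $\cA m=m$ on $(-\infty,T)$ and on $(-T,\infty)$ respectively.

By the maximum principle, the bounded solutions on a half-line form a space of dimension one. So for $|y|<T$, the function $g(\cdot,y)$ is proportional to $m_+$ on the left of $y$, and to $m_-$ on the right. It is continuous at $y$, where its derivative jumps by $-2/A(y)$. This gives the classical formula
$$g(x,y)=m_+(x)\varrho(y)\quad(x\le y),\qquad\varrho=\frac{2m_-}{A\,\mathcal W},\qquad\mathcal W=m_+'m_--m_+m_-'.$$
Since $g(y,y)\asymp1$, both $\mathcal W$ and $\varrho$ are of order $1$ on $\cV_1$. By \eqref{eq:S2}, $\varrho$ is bounded in $C^s$ there.

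Apply Lemma \ref{lem:lp} on $\mathbb U^1$ with the responses $f_\pm(X_{u'})$ and $h=N^{-1/(2s+5)}$. It estimates $m_\pm(x_0)$ and $m_\pm'(x_0)$, and hence $\mathcal W(x_0)$, at the rate $N^{-(s+1)/(2s+5)}$.

Next take $\mathbb V=\mathbb U^2$, $S=[x_0-2,x_0-1]$ and $h'=M^{-1/(2s+1)}$. Let $H$ be a bounded kernel of order $\lfloor s\rfloor$ supported in $[-1,1]$. Put $\bar m=\langle m_+(X)\rangle_S$, which is of order $1$ on $\Omega_S$. By the formula for $g$ and Proposition \ref{prop:means},
\begin{align*}
\big\langle h'^{-1}H\big((Y_u-x_0)/h'\big)\big\rangle_S&=\bar m\,\varrho(x_0)+O(h'^s)+\mathcal E_1,\\
\big\langle f_+(X_{u0})\big\rangle_S&=\bar m+\mathcal E_2,
\end{align*}
where $\E[(\mathcal E_1^2+\mathcal E_2^2)\one_{\Omega_S}]\lesssim(Mh')^{-1}$. The ratio of these averages estimates $\varrho(x_0)$ at the rate $\mathsf w_M$.

Insert the estimates into $A=2m_-/(\varrho\mathcal W)$. All denominators are bounded below at the true values. So the truncated estimator has risk $O(\mathsf w_M+N^{-(s+1)/(2s+5)})$. The better of this estimator and $\widehat A^\circ$ attains the announced rate.

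\subsubsection*{The drift}
If $M\lambda(N)\le N$, then $\widehat b^\circ$ suffices. Otherwise $d\ge2$ and $\lambda(M)\asymp\lambda(N)$. We must reach the rate $h^s$ with $h=(M\lambda(M))^{-1/(2s+d+4)}$, and we do so by a one-step correction.

Split $\mathbb U^2$ into its first half $\mathbb V_1$ and its second half $\mathbb V_2$, for the order on $\mathbb T$. Let
$$j_0=\lceil\tau\log_2M\rceil,\qquad\rho=2^{-j_0},\qquad h_1=\rho^{s+3},$$
where $\tau=\tau(s,d)>0$ is small. In particular $\sqrt d\,h\le\rho/2$.

\step1 Take an $h_1$-net of $\cV_1$ with $O(h_1^{-d})$ points. At each point, apply Proposition \ref{prop:sisters} on $\mathbb V_1$ with bandwidth $h_1$. By Markov's inequality and a union bound, there is an event $\Omega_1$ with
$$\PP(\Omega_1^c)\lesssim M^{-1}h_1^{-2s-2d-4}\lesssim h^{2s}$$
on which $\widehat P(0)$ and $\widehat p(0)/h_1$ estimate $A$ and $b$ within $O(h_1)$ at all points of the net. The last inequality holds for $\tau$ small.

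Choose $(\widetilde A,\widetilde b)$ in a fixed countable dense subset of $\mathbb A$ so as to minimise, up to $h_1$, the largest discrepancy with these estimates. Let $\widetilde\cA$ be the associated operator. It is $\cF_u$-measurable for every $u\in\mathbb V_2$. On $\Omega_1$,
\begin{equation}\label{eq:pilot}
\sup_{\cV_1}\big(|\widetilde A-A|+|\widetilde b-b|\big)\lesssim h_1.
\end{equation}

\step2 Let $a_j=1/j$ if $d=2$ and $a_j=1$ if $d\ge3$. Put $J=\sum_{j=1}^{j_0}a_j$, so that $J\asymp\lambda(M)$. Let $\chi_0$ be smooth, equal to $1$ on the unit ball and supported in the ball of radius $2$. For a fixed coordinate $i$, define
$$\varphi(y)=\frac{(y-x_0)_i}{J}\sum_{j=1}^{j_0}a_j\chi_0\big(2^j(y-x_0)\big),\qquad Z_u=\widetilde\cA\varphi(Y_u)-\varphi(Y_u)+\varphi(X_u).$$
The function $\varphi$ is supported in $\cV_1$ and equals $(y-x_0)_i$ on $\cV_\rho$. On the annulus $2^{-j}\le|y-x_0|\le2^{1-j}$, $1\le j\le j_0$, it satisfies
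$$|\nabla^2\varphi|\lesssim a_j2^j/J,\qquad|\varphi|+|\nabla\varphi|\lesssim j/J.$$

Given $X_u\in\cV_{\rho/2}$, \eqref{eq:green} shows that $Y_u$ lies in this annulus with probability $O(4^{-j}/a_j)$. It lies in $\cV_\rho$ with probability $O(j_0\rho^2)$. For $u\in\mathbb V_2$, the conditional variance of $Z_u$ is therefore at most
$$V\lesssim J^{-2}\sum_{j=1}^{j_0}\big(a_j+j^34^{-j}\big)+j_0\rho^2\lesssim1/\lambda(M).$$

\step3 The conditional mean of $Z_u$ is $m(X_u)$, where $m=\cG w$ and $w=(\widetilde\cA-\cA)\varphi$. On $\cV_\rho$ we have $w=\widetilde b_i-b_i$, so $[w]_{s,\cV_\rho}\le2\Lambda$. On $\Omega_1$, \eqref{eq:pilot} gives
$$\|m\|_\infty\le\|w\|_\infty\lesssim h_1/\rho=\rho^{s+2}.$$
By \eqref{eq:S2}, on $\Omega_1$,
$$[m]_{s+2,\cV_{\rho/2}}\lesssim1,\qquad\max_{|\alpha|\le2}|\partial^\alpha m(x_0)|\lesssim\rho^s.$$

We have $b_i(x_0)=\widetilde b_i(x_0)-(I-\cA)m(x_0)$. Apply \eqref{eq:lp} to $Z$ on $\mathbb V_2$ with bandwidth $h$, and set
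$$\widehat b_i=\widetilde b_i(x_0)-\widehat m+\tfrac12\widehat A^\circ:\widehat{\nabla^2m}+\widehat b^\circ\cdot\widehat{\nabla m}.$$
On $\Omega_1$, its error is at most a constant times
$$\max_{|\alpha|\le2}\big|\widehat{\partial^\alpha m}-\partial^\alpha m(x_0)\big|+\rho^s\big(|\widehat A^\circ-A(x_0)|+|\widehat b^\circ-b(x_0)|\big).$$
By Lemma \ref{lem:lp} and Proposition \ref{prop:lineage}, the squared risk after truncation is at most a constant times
$$h^{2s}+\frac1{\lambda(M)Mh^{d+4}}+\rho^{2s}\mathsf v_N^2+\frac1{Mh^d}+\PP(\Omega_1^c)\lesssim h^{2s}.$$
This proves the upper bounds. \qed

\subsection{Proof of Theorem \ref{thm:minimax}: lower bounds}

\subsubsection*{Preparations}
Fix $\kappa\in\mathbb K$ with a $C^\infty$ density, and let $\cA_0=\frac12\Delta$. Choose $\zeta\in C_c^\infty(\{|x|<1\})$ such that $\psi=\Delta\zeta$ satisfies $\psi(0)\ne0$ and $\nabla\psi(0)\ne0$. For a function $f$, write $f_h=f((\cdot-x_0)/h)$. We use three alternatives:
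\begin{itemize}
\item[(I)] $\cA_1=\frac12(1+\delta\psi_h)^{-1}\Delta$, with $\delta=c_*h^s$;
\item[(II)] for $d\ge2$, $\cA_1=\frac12\nabla\cdot\big((I+\delta\Psi_h)\nabla\big)$, with $\Psi=\psi I-\nabla^2\zeta$ and $\delta=c_*h^s$;
\item[(III)] $\cA_1=\frac12\nabla\cdot\big((I+\delta\Psi_h)\nabla\big)$, with $\Psi=\psi I$ and $\delta=c_*h^{s+1}$.
\end{itemize}
In (II) the matrix $\Psi$ is divergence free, as in Airy's construction of stress fields, so the drift is zero. For small $c_*$, all three alternatives belong to $\mathbb A$. Each changes $\tr A(x_0)$ by an amount of order $\delta$. Alternative (III) changes $b(x_0)$ by an amount of order $h^s$.

With $\chi^2$ denoting the chi-square divergence, let
$$\mathcal I_{\cQ}=\int\chi^2\big(\cQ_1(x,\cdot)\,|\,\cQ_0(x,\cdot)\big)dx,\qquad\mathcal I_{\cG}=\iint\frac{(g_1-g_0)^2}{g_0}\,dx\,dy.$$

\begin{lem}\label{lem:info}
For $h$ small enough:
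\begin{itemize}
\item[] in case {\rm(I)}, $\mathcal I_{\cQ}\lesssim\delta^2h^{d+4}$, and $\mathcal I_{\cG}\lesssim\delta^2h$ if $d=1$;
\item[] in case {\rm(II)}, $\mathcal I_{\cQ}\lesssim\delta^2h^{d+4}$ and $\mathcal I_{\cG}\lesssim\delta^2h^4/\gamma(h)$;
\item[] in case {\rm(III)}, $\mathcal I_{\cQ}\lesssim\delta^2h^{d+2}$ and $\mathcal I_{\cG}\lesssim\delta^2h^{d+2}\lambda(1/h)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\bar x=\min(1,|x-x_0|+h)$ and $\omega_k(x)=\bar x^{-k}e^{-|x-x_0|}$. Define
$$\mathsf I_k=\int\omega_k(x)^2e^{3|x-x_0|/2}dx,\qquad\mathsf J_k=\int\frac{\omega_k(x)^2e^{3|x-x_0|/2}}{\gamma(\bar x)}dx.$$
Integration in polar coordinates gives
\begin{equation}\label{eq:IJ}
\mathsf I_d\lesssim h^{-d},\qquad\mathsf J_d\lesssim\frac{h^{-d}}{\gamma(h)},\qquad\mathsf I_{d-1}\lesssim\gamma(h),\qquad\mathsf J_{d-1}\lesssim\lambda(1/h).
\end{equation}
The Bessel kernel $g_0$ is of order $\gamma(|x-y|)$ near the diagonal. At infinity it is of order $|x-y|^{(1-d)/2}e^{-\sqrt2|x-y|}$. Since $\sqrt2<3/2$,
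\begin{equation}\label{eq:g0}
\frac1{g_0(x,y)}\lesssim\frac{e^{3|x-y|/2}}{\gamma(|x-y|\wedge1)}\lesssim e^{3(|x-x_0|+|y-x_0|)/2}\Big(\frac1{\gamma(\bar x)}+\frac1{\gamma(\bar y)}\Big).
\end{equation}

\step1 Let $\Gamma(x,z)=g_1(x,z)/(1+\delta\psi_h(z))$ in case (I), and $\Gamma=g_1$ otherwise. In each case $\Gamma$ is the Green function of a symmetric operator, so it is symmetric. We claim that for $z\in\cV_h$,
\begin{align}
\Gamma+|\nabla_z\Gamma|&\lesssim|x-z|^{1-d}&&\text{if }x\in\cV_{2h},\label{eq:near}\\
\Gamma+|\nabla_z\Gamma|&\lesssim\omega_{d-1}(x),\quad|\nabla_z^2\Gamma|\lesssim\omega_d(x)&&\text{if }x\notin\cV_{2h}.\label{eq:far}
\end{align}

For $x\in\cV_2$, this follows from \eqref{eq:green} and symmetry. For $z\in\cV_1$, the function $\Gamma(\cdot,z)$ solves $\frac12\Delta m=m$ outside $\cV_2$. It is bounded on the boundary of $\cV_2$ and vanishes at infinity. Since $e^{-|x-x_0|}$ is a supersolution, $\Gamma(x,z)\lesssim e^{-|x-x_0|}$ for $x\notin\cV_2$. The derivatives in $z$ obey the same bound, by symmetry and \eqref{eq:S2}. Taking $\delta=0$ shows that \eqref{eq:near} and \eqref{eq:far} also hold for $g_0$.

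\step2 Let $w\in C_c^\infty$ and $m=\cG_0w$. In case (I), subtracting the two resolvent equations gives
\begin{equation}\label{eq:resI}
(\cG_1-\cG_0)w(x)=\delta\int\Gamma(x,z)\psi_h(z)(w-m)(z)dz.
\end{equation}
We have $\psi_h=h^2\Delta(\zeta_h)$. Integrate by parts once if $x\in\cV_{2h}$, and twice otherwise. By Step 1,
\begin{equation}\label{eq:TI}
|(\cG_1-\cG_0)w(x)|\lesssim\delta h^{d+2}\omega_d(x)\|w-m\|_{C^2(\cV_h)}.
\end{equation}

In cases (II) and (III),
\begin{equation}\label{eq:resII}
(\cG_1-\cG_0)w=-\tfrac\delta2\mathcal Tm,\qquad\mathcal Tm(x)=\int\nabla_z\Gamma(x,z)\cdot\Psi_h(z)\nabla m(z)\,dz.
\end{equation}
Let $e_x=0$ if $x\in\cV_{2h}$, and $e_x=\nabla_z\Gamma(x,x_0)$ otherwise. Step 1 gives, for all $x$,
$$\int_{\cV_h}|\nabla_z\Gamma|\,dz\lesssim h^d\omega_{d-1}(x),\qquad\int_{\cV_h}|\nabla_z\Gamma-e_x|\,dz\lesssim h^{d+1}\omega_d(x).$$

In case (II), $\Psi$ is symmetric and divergence free. So constant vectors can be subtracted from both gradients in $\mathcal Tm$. Subtracting $e_x$ and $\nabla m(x_0)$, we obtain
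\begin{equation}\label{eq:TII}
|\mathcal Tm(x)|\lesssim h^{d+2}\omega_d(x)\sup_{\cV_h}|\nabla^2m|.
\end{equation}
In case (III) we have $\int\Psi=0$, so
$$\mathcal Tm(x)=\int(\nabla_z\Gamma-e_x)\cdot\Psi_h\nabla m(x_0)\,dz+\int\nabla_z\Gamma\cdot\Psi_h\big(\nabla m-\nabla m(x_0)\big)dz.$$
Hence
\begin{equation}\label{eq:TIII}
|\mathcal Tm(x)|\lesssim h^{d+1}\Big(\omega_d(x)|\nabla m(x_0)|+\omega_{d-1}(x)\sup_{\cV_h}|\nabla^2m|\Big).
\end{equation}
The bounds \eqref{eq:TII} and \eqref{eq:TIII} hold for any $m\in C^2(\cV_h)$.

\step3 We bound $\mathcal I_{\cQ}$. For $f\in C_c^\infty$, let $w=\cK f$, $m=\cG_0w$ and
$$\mathcal N(f)=\int e^{-|y-x_0|}\,\cK|f|(y)\,dy.$$
Choose $\rho_0>0$ such that $\cV_{2\rho_0}$ does not meet the coordinate hyperplanes. For $y$ in this ball,
$$w(y)=\int f(z)\,\kappa(z/y)\prod_i|y_i|^{-1}dz,$$
where $\kappa$ also denotes the density. So $\|w\|_{C^2(\cV_{2\rho_0})}\lesssim\int_E|f|$ for a fixed compact set $E$. The change of variables $z=\theta y$ shows that $\int_E|f|\lesssim\mathcal N(f)$.

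Split $w$ with a smooth cut-off that equals $1$ on $\cV_{\rho_0}$ and is supported in $\cV_{2\rho_0}$. On the first part, use that $\cG_0$ is a convolution with a probability density. On the second part, use the decay of $g_0$ and of its derivatives. For $h\le\rho_0/2$, this gives
$$\|w\|_{C^2(\cV_h)}+\|m\|_{C^2(\cV_h)}\lesssim\mathcal N(f).$$
By the Cauchy--Schwarz inequality and \eqref{eq:g0},
$$\mathcal N(f)^2\le\cQ_0(f^2)(x)\int\frac{e^{-2|y-x_0|}}{g_0(x,y)}dy\lesssim e^{3|x-x_0|/2}\,\cQ_0(f^2)(x).$$

The chi-square divergence at $x$ is the supremum of $|(\cQ_1-\cQ_0)f(x)|^2$ over $f\in C_c^\infty$ with $\cQ_0(f^2)(x)\le1$. So \eqref{eq:TI} and \eqref{eq:TII} give $\mathcal I_{\cQ}\lesssim\delta^2h^{2d+4}\mathsf I_d$ in cases (I) and (II). Since $\omega_{d-1}\le\omega_d$, \eqref{eq:TIII} gives $\mathcal I_{\cQ}\lesssim\delta^2h^{2d+2}\mathsf I_d$ in case (III). We conclude by \eqref{eq:IJ}.

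\step4 We bound $\mathcal I_{\cG}$. In case (I) with $d=1$, \eqref{eq:resI} and Step 1 give
$$|g_1-g_0|(x,y)\lesssim\delta\,\omega_0(x)\big(\one_{\cV_h}(y)+h\,\omega_0(y)\big).$$
By \eqref{eq:g0}, $\mathcal I_{\cG}\lesssim\delta^2h$.

In the other cases, \eqref{eq:resII} gives $(g_1-g_0)(x,y)=-\frac\delta2\mathcal T[g_0(\cdot,y)](x)$ a.e. If $x,y\in\cV_{2h}$, then by \eqref{eq:near},
$$|g_1-g_0|\lesssim\delta\int_{\cV_h}|x-z|^{1-d}|z-y|^{1-d}dz\lesssim\delta
\begin{cases}h&d=1,\\ 1+\log\frac{4h}{|x-y|}&d=2,\\ |x-y|^{2-d}&d\ge3.\end{cases}$$
Since $g_0\gtrsim\gamma(|x-y|)$ on this region, it contributes $O(\delta^2h^4/\gamma(h))$ to $\mathcal I_{\cG}$.

If $y\notin\cV_{2h}$, apply \eqref{eq:TII} or \eqref{eq:TIII} to $m=g_0(\cdot,y)$ and use \eqref{eq:far}. We get
$$|g_1-g_0|(x,y)\lesssim
\begin{cases}\delta h^{d+2}\,\omega_d(x)\omega_d(y)&\text{in case (II)},\\
\delta h^{d+1}\big(\omega_d(x)\omega_{d-1}(y)+\omega_{d-1}(x)\omega_d(y)\big)&\text{in case (III)}.\end{cases}$$
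By symmetry, the same bounds hold if $x\notin\cV_{2h}$. By \eqref{eq:g0}, the contribution of these regions is at most a constant times
$$\delta^2h^{2d+4}\,\mathsf I_d\mathsf J_d\qquad\text{or}\qquad\delta^2h^{2d+2}\big(\mathsf I_d\mathsf J_{d-1}+\mathsf I_{d-1}\mathsf J_d\big),$$
respectively. The result follows from \eqref{eq:IJ} and $h^4/\gamma(h)\lesssim h^{d+2}$.
\end{proof}

\subsubsection*{Completion of the proof}
The densities $\nu_u$ of the $X_u$ are uniformly bounded. Indeed, \eqref{eq:green} shows that $g(\cdot,y)$ is bounded in $L^{(d+1)/d}$, uniformly in $y$. H\"older's inequality then gives
$$\|\nu_{ui}\|_\infty\le C\varepsilon^{-d}\|\nu_u\|_\infty^{d/(d+1)},\qquad i=0,1,$$
and the claim follows by induction.

Apply the chain rule for the Kullback--Leibler divergence along the tree. Given its trait at birth, a mother with one observed daughter contributes the divergence between $\cQ_1$ and $\cQ_0$. A mother with two contributes at most the divergence between $\cG_1$ and $\cG_0$, because $\kappa$ is common to both models. The Kullback--Leibler divergence is at most the chi-square divergence. So the two laws of $(X_u)_{u\in\mathbb U}$ satisfy
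$$\mathrm{KL}\lesssim N\mathcal I_{\cQ}+M\mathcal I_{\cG}.$$
When this is bounded, the minimax risk is at least a constant times the distance between the two parameter values \cite[Theorem 2.2]{Tsybakov}. In the choices below, $h$ is replaced by a small constant if it exceeds that constant.

First take $h^s=\min(\mathsf v_N,\mathsf w_M)$, with alternative (I) if $d=1$ and (II) if $d\ge2$. We have $Nh^{2s+d+4}\le1$. We also have $Mh^{2s+1}\lesssim1$ if $d=1$, and $Mh^{2s+4}/\gamma(h)\lesssim1$ if $d\ge2$. By Lemma \ref{lem:info}, the divergence is bounded. Hence $\mathfrak R_A\gtrsim\min(\mathsf v_N,\mathsf w_M)$.

Next take $h=(N+M\lambda(N))^{-1/(2s+d+4)}$, with alternative (III). Since $\lambda(1/h)\lesssim\lambda(N)$,
$$\mathrm{KL}\lesssim h^{2s+d+4}\big(N+M\lambda(1/h)\big)\lesssim1.$$
This gives $\mathfrak R_b\gtrsim h^s$ and $\mathfrak R_A\gtrsim h^{s+1}$. For $d=1$, the latter is of order $N^{-(s+1)/(2s+5)}$. Theorem \ref{thm:minimax} is proved.

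For comment {\bf 1)}, note that (I) is the model $r=0$, $\sigma=I$, $B=1+\delta\psi_h$. When $M=0$, only the bound on $\mathcal I_{\cQ}$ is needed, and it holds in every dimension. \qed

\subsection{Proof of Corollary \ref{cor:B}}

Let $t_0=\tr\sigma\sigma^T(x_0)$. Then $B(x_0)=t_0/\tr A(x_0)$, with $\tr A(x_0)\in[d/\Lambda,d\Lambda]$. Projecting $\tr\widehat A$ onto this interval gives the upper bound.

Conversely, every $(A,b)\in\mathbb A$ is realised by $B=t_0/\tr A$, $\sigma=(BA)^{1/2}$ and $r=Bb$, for which $\tr\sigma\sigma^T\equiv t_0$. Each of the three alternatives changes $\tr A(x_0)$ by an amount of order $\delta$. So the lower bounds carry over. \qed

\section{Appendix}\label{sec:app}

\subsection{Proof of Proposition \ref{prop:green}}

For $w\in C^{1/2}$, let $m$ be the bounded solution of $(I-\cA)m=w$. The generator of \eqref{eq:flow} is $B\cA$. It\^o's formula, applied to $m(\phi_x(t))e^{-\int_0^tB(\phi_x(\tau))d\tau}$, gives
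$$m(x)=\E\int_0^\infty(Bw)(\phi_x(t))\,e^{-\int_0^tB(\phi_x(\tau))d\tau}dt=\E[w(Y_u)\,|\,X_u=x].$$
This is the first assertion. The identity $\cQ=\cG\cK$ follows from the independence of $\theta_u$ and the symmetry of $\kappa$. The same computation with $B=1$ shows that
$$g(x,y)=\int_0^\infty e^{-t}p_t(x,y)dt,$$
where $p_t$ is the transition density of the diffusion with generator $\cA$.

For $0<t\le1$ and $k=0,1,2$, we use the classical Gaussian bounds
$$|\nabla_x^kp_t(x,y)|\le Ct^{-(d+k)/2}e^{-c|x-y|^2/t},\qquad p_t(x,y)\ge ct^{-d/2}e^{-C|x-y|^2/t}.$$
The first holds for uniformly elliptic operators with bounded H\"older coefficients \cite[Chapters 1 and 9]{Friedman}. The second is Aronson's bound \cite{Aronson}, which applies because $\cA$ can be written in divergence form with bounded coefficients. It gives the lower bound on $g$.

For small $c>0$, the function $V(z')=\exp\big(c\sqrt{1+|z'-z|^2}\big)$ satisfies $\cA V\le V/2$. Hence $\int p_t(z,z')e^{c|z'-z|}dz'\lesssim e^{t/2}$. For $t\ge1$, write $p_t$ as the composition of $p_{1/2}$, $p_{t-1}$ and $p_{1/2}$. This yields
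$$|\nabla_x^kp_t(x,y)|\lesssim e^{t/2}e^{-c|x-y|}.$$
Integrating both upper bounds against $e^{-t}$ proves \eqref{eq:green}, after decreasing $c$, except when $d=k=1$.

In that case, choose a unit interval that contains $x$ and does not contain $y$. On it, $g(\cdot,y)$ solves $\frac12Am''+bm'=m$. The mean value theorem and Gronwall's lemma bound $|m'|$ on this interval by a constant times $\sup|m|$, which is $O(e^{-c|x-y|})$. \qed

\end{document}
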